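\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\n}{{\bf n}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{Loosely coupled Robin algorithm for incompressible fluid--structure interaction: the second order case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The NICEM method glues non-conforming grids by Robin conditions. We use it to handle such grids in a new loosely coupled scheme for an incompressible Stokes fluid and a thick linearly elastic solid that is unconditionally stable and second order accurate in time. Each step consists of one fluid solve and one solid solve, which can run in parallel. The energy inequality holds for all time steps, grids and physical parameters. With quadratic elements the error is $O(\tau^2+h^2)$ in the energy norm, in 2D and 3D, with no relation between $\tau$ and $h$. For motions starting from rest, $r$ solves of each kind per step give order $2r$.
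\end{abstract}

\section{Introduction}
The NICEM method (New Interface Cement Equilibrated Mortar) was introduced in~\cite{GJMN}, and Japhet, Maday and Nataf analyzed it for elements of high degree in~\cite{JMN}. Each subdomain carries its own interface flux, and Robin conditions are imposed through $L^2$ projections. The power entering a subdomain is a difference of two squares of Robin data, as in Lions' argument~\cite{Lions}. Since a projection does not increase norms, the energy estimate survives on non-conforming grids.

We use this gluing for the non-conforming grids of an evolution problem. A fluid occupies $\Omega_f$, a solid occupies $\Omega_s$, and they meet along $\Gamma$. The fluid velocity $u$, the pressure $p$, the solid displacement $\eta$ and the solid velocity $\xi$ satisfy
\begin{equation}\label{eq:fsi}
\begin{aligned}
\rho_f\partial_tu-\dv\sigma_f&=f_f, & \dv u&=0 &&\text{in }\Omega_f,\\
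\rho_s\partial_t\xi-\dv\sigma_s&=f_s, & \partial_t\eta&=\xi &&\text{in }\Omega_s,\\
\sigma_f\n_f+\sigma_s\n_s&=0, & u&=\xi &&\text{on }\Gamma.
\end{aligned}
\end{equation}
A scheme with time step $\tau$ and mesh size $h$ is \emph{loosely coupled} if it advances by a fixed number of separate fluid and solid solves, ideally one of each. The explicit Dirichlet--Neumann scheme can be unstable for every $\tau$, because of the added mass of the fluid~\cite{CGN}.

Robin conditions, used for iterative coupling in~\cite{BNV}, remove this instability. The schemes of~\cite{FMV} put the lumped interface mass of the solid into the fluid problem. For thick solids their error bounds contain a negative power of $h$~\cite{FM}. The Robin--Robin scheme is unconditionally stable, and its error was first bounded by $O(\tau^{1/2})$~\cite{BDFG,SB}, then by $O(\tau)$ up to a logarithm~\cite{BDFGR}. A first order estimate for a variant with an auxiliary interface variable is proved in~\cite{Aux}.

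Second order has been reached under other restrictions. The scheme of~\cite{OTB} treats thin structures, under a condition on the time step. That of~\cite{BST} treats thick ones but iterates to convergence at each step. The impedance-based algorithm of~\cite{BHS} advances the solid explicitly, and its stability is studied by normal modes on model problems. The correction method of~\cite{BDFGL} solves each subproblem twice and is analyzed for two parabolic equations. To our knowledge, it has remained open whether a loosely coupled scheme for~\eqref{eq:fsi} can be both unconditionally stable and of second order uniformly in $h$.

We show that it can, with one solve of each kind. The cement handles the non-matching grids. We glue the fluid to a substitute for the solid, whose only unknowns lie on $\Gamma$. The substitute is a boundary layer of the solid, described by an explicit lifting of interface values. Every lifting gives a stable scheme. Our main contribution is a lifting for which the splitting changes the mass of the solid by only $O(\tau^2+h^2)$, as a form on $H^1$, while the Robin operator seen by the fluid has linear complexity.

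Several tools are classical. Block diagonal forms built from approximate harmonic liftings are used as preconditioners in~\cite{HLM}. Obtaining stability from a dominating implicit operator goes back at least to~\cite{DD,Sam}. Our lifting combines Whitney extension by averages~\cite{JW} with multiplication by a computed profile, as in partition of unity methods~\cite{MB}. The higher order schemes use defect correction~\cite{Ste,BDFGL}.

Section~\ref{sec:def} defines the discretization in space. Section~\ref{sec:algo} gives the algorithm and proves its stability (Theorem~\ref{th:stab}). Section~\ref{sec:analysis} estimates the change of mass (Theorem~\ref{th:mass}) and derives the error estimates (Theorems~\ref{th:err} and~\ref{th:high}). Two proofs are deferred to the appendices.

\section{Definition of the method}\label{sec:def}
Let $\Omega_f,\Omega_s\subset\R^d$, $d=2$ or $3$, be disjoint, bounded, connected Lipschitz polygons or polyhedra. For $i=f,s$, the boundary $\partial\Omega_i$ has outward normal $\n_i$. It is divided into $\Gamma$, $\Gamma_i^D$ and $\Gamma_i^N$, each a finite union of flat faces, and the first two have positive measure. We impose $u=0$ on $\Gamma_f^D$, $\eta=0$ on $\Gamma_s^D$, and zero traction on $\Gamma_i^N$.

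The densities and the viscosity $\mu$ are positive constants. With $\varepsilon$ the symmetric gradient, $\sigma_f=2\mu\varepsilon(u)-p\,Id$ and $\sigma_s=\mathsf C\varepsilon(\eta)$, where the elasticity tensor $\mathsf C$ is symmetric, bounded and uniformly positive. We set
\[
a_f(u,v)=2\mu(\varepsilon(u),\varepsilon(v)),\qquad a_s(\eta,z)=(\mathsf C\varepsilon(\eta),\varepsilon(z)).
\]
Here $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ are the $L^2$ products on a subdomain and on $\Gamma$. We write $\|\cdot\|$ for $L^2$ norms and $\|\cdot\|_j$ for $H^j$ norms, taken face by face on $\Gamma$. By Korn's inequality, $a_i$ is coercive on fields vanishing on $\Gamma_i^D$. For such test fields, and with the tractions $\lambda_i=\sigma_i\n_i$,
\begin{equation}\label{eq:weak}
\begin{aligned}
\rho_f(\partial_tu,v)+a_f(u,v)-(p,\dv v)-\langle\lambda_f,v\rangle&=(f_f,v),\\
\rho_s(\partial_t\xi,z)+a_s(\eta,z)-\langle\lambda_s,z\rangle&=(f_s,z).
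\end{aligned}
\end{equation}
The energy norm of $U=(u,\xi,\eta)$ is given by
\[
\en U^2=\rho_f\|u\|^2+\rho_s\|\xi\|^2+a_s(\eta,\eta).
\]

\subsection{Discrete spaces}
Each $\Omega_i$ has its own shape regular, quasi-uniform simplicial grid of size $h_i$, fitted to the faces above. No relation between the two grids is assumed, and $h=\max(h_f,h_s)$. Let $X_s$ be the space of continuous $\PP_k$ vector fields on $\Omega_s$ vanishing on $\Gamma_s^D$. Define $X_f$ likewise, possibly with added bubbles. Let $M_f$ be a pressure space and
\[
Z=\{v\in X_f:\ (q,\dv v)=0\ \ \forall q\in M_f\}.
\]
The traction $\lambda_i$ is sought in a finite dimensional space $W_i\subset L^2(\Gamma)^d$, with orthogonal projection $\pi_i$. We make the usual assumptions, with constants independent of the mesh sizes.
\begin{itemize}
\item[(H1)] $W_i$ contains the fields that are constant on each face of $\Gamma$, and $\|\psi-\pi_i\psi\|\le Ch_i^k\|\psi\|_k$.
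\item[(H2)] For $\psi\in W_i$ there is $v\in X_i$ with $\pi_iv=\psi$ and $\|v\|_1\le Ch_i^{-1/2}\|\psi\|$.
\item[(H3)] $M_f$ contains the constants and approximates $H^k$ functions to order $h_f^k$ in $L^2$. The Stokes inf-sup condition holds between $\{v\in X_f: v_{|\Gamma}=0\}$ and $M_f$, modulo constants if $\Gamma_f^N$ is empty.
\end{itemize}
Taylor--Hood and MINI elements satisfy (H3) on the usual grids. Conditions (H1)--(H2) hold for the mortar spaces used in~\cite{JMN}, for all $k$ in 2D and for $k=1$ in 3D~\cite{BMP,BD}. They also hold for discontinuous $\PP_{k-1}$ fields on a grid of $\Gamma$ that is coarser by a sufficiently large fixed factor.

\subsection{The cement}
Fix $\alpha>0$. Two velocities $u,\xi$ on $\Gamma$ and two tractions $\lambda_i\in W_i$ are \emph{cemented} if
\begin{equation}\label{eq:cement}
\begin{aligned}
\lambda_f+\alpha\pi_fu&=\pi_f(-\lambda_s+\alpha\pi_s\xi+\epsilon_f),\\
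\lambda_s+\alpha\pi_s\xi&=\pi_s(-\lambda_f+\alpha\pi_fu+\epsilon_s)
\end{aligned}
\end{equation}
holds with $\epsilon_f=\epsilon_s=0$. This is the coupling of~\cite{JMN}, except that the outgoing velocity is projected as well, which removes the condition on $\alpha h$ needed there. The next lemma is the energy argument of~\cite[Theorem~2]{JMN}.

\begin{lem}\label{lem:cement}
If \eqref{eq:cement} holds with $\epsilon_f\perp W_s$ and $\epsilon_s\perp W_f$, then
\[
\langle\lambda_f,u\rangle+\langle\lambda_s,\xi\rangle\le\frac1{4\alpha}\left(\|\epsilon_f\|^2+\|\epsilon_s\|^2\right).
\]
\end{lem}
{\bf Proof}. Since $\lambda_f\in W_f$ and $\epsilon_f\perp W_s$,
\begin{align*}
4\alpha\langle\lambda_f,u\rangle&=\|\lambda_f+\alpha\pi_fu\|^2-\|\lambda_f-\alpha\pi_fu\|^2\\
&\le\|\lambda_s-\alpha\pi_s\xi\|^2+\|\epsilon_f\|^2-\|\lambda_f-\alpha\pi_fu\|^2 .
\end{align*}
Add the same inequality with the two sides exchanged.$\qquad\Box$

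\section{Loosely coupled algorithm}\label{sec:algo}
We describe the algorithm for an arbitrary lifting, prove its stability, and then choose the lifting. For a sequence $(v^n)$ we write
\[
\delta v^n=\frac{v^n-v^{n-1}}\tau,\qquad \bar v^n=\frac{v^n+v^{n-1}}2 .
\]
A function of time is identified with its values at $t_n=n\tau$.

\subsection{General lifting}
Let $T$ be the space of traces on $\Gamma$ of $X_s$, and let $X^0=\{z\in X_s:z_{|\Gamma}=0\}$. A \emph{lifting} is a linear map $R:T\to X_s$ with $(Rb)_{|\Gamma}=b$. For $z\in X_s$ we abbreviate $R(z_{|\Gamma})$ to $Rz$. Set
\[
H(y,z)=\rho_s(y,z)+\frac{\tau^2}2a_s(y,z),\qquad \Lambda(b,c)=H(Rb,Rc).
\]
Given $U_h^{n-1}=(u_h^{n-1},\xi_h^{n-1},\eta_h^{n-1})\in Z\times X_s\times X_s$, form the explicit force
\[
F^n(z)=(\bar f_s^n,z)-a_s\Big(\eta_h^{n-1}+\frac\tau2\xi_h^{n-1},z\Big).
\]

\noindent{\bf Solid solve.} Find $y^n\in X^0$ such that
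\begin{equation}\label{eq:solid}
H(y^n,z)=F^n(z),\qquad\forall z\in X^0.
\end{equation}

\noindent{\bf Fluid solve.} Find $u_h^n\in Z$, $p_h^n\in M_f$ and interface unknowns $b^n\in T$, $\lambda_{i,h}^n\in W_i$ such that $\bar u_h^n$, $\xi_h^{n-1}+\frac\tau2b^n$, $\lambda_{f,h}^n$, $\lambda_{s,h}^n$ are cemented and
\begin{align}
\rho_f(\delta u_h^n,v)+a_f(\bar u_h^n,v)-(p_h^n,\dv v)-\langle\lambda_{f,h}^n,v\rangle&=(\bar f_f^n,v),&&\forall v\in X_f,\label{eq:fluid}\\
\Lambda(b^n,c)-\langle\lambda_{s,h}^n,c\rangle&=F^n(Rc),&&\forall c\in T.\label{eq:layer}
\end{align}

\noindent{\bf Explicit update.} Set
\begin{equation}\label{eq:update}
\xi_h^n=\xi_h^{n-1}+\tau(y^n+Rb^n),\qquad \eta_h^n=\eta_h^{n-1}+\tau\bar\xi_h^n .
\end{equation}

The two solves are independent. The fluid receives one interface vector, $F^n\circ R$, and returns one, $b^n$. If the trace spaces coincide and $W_f=W_s=T$, the interface equations reduce to the Robin condition
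\[
\langle\lambda_{f,h}^n,c\rangle+\frac2\tau\Lambda(\bar u_h^n,c)=\frac2\tau\Lambda(\xi_h^{n-1},c)-F^n(Rc),\qquad\forall c\in T.
\]

We introduce on $X_s$ the modified mass
\begin{equation}\label{eq:m}
m(y,z)=H(y-Ry,z-Rz)+H(Ry,Rz)-\frac{\tau^2}4a_s(y,z).
\end{equation}
By the parallelogram identity,
\begin{equation}\label{eq:mpos}
m(z,z)=\frac{\rho_s}2\|z\|^2+\frac12H(z-2Rz,z-2Rz)\ge\frac{\rho_s}2\|z\|^2 .
\end{equation}
Hence $\en U_m^2=\rho_f\|u\|^2+m(\xi,\xi)+a_s(\eta,\eta)$ satisfies $\en U\le\sqrt2\,\en U_m$.

\begin{theo}\label{th:stab}
For every lifting, every $\tau>0$ and all values of the physical parameters, the algorithm \eqref{eq:solid}--\eqref{eq:update} is well posed and
\begin{equation}\label{eq:energy}
\tfrac12\en{U_h^n}_m^2+\tau a_f(\bar u_h^n,\bar u_h^n)\le\tfrac12\en{U_h^{n-1}}_m^2+\tau(\bar f_f^n,\bar u_h^n)+\tau(\bar f_s^n,\bar\xi_h^n).
\end{equation}
\end{theo}
{\bf Proof}. We omit $h$ and $n$. Problem \eqref{eq:solid} is coercive. The fluid solve is a square linear system, so it suffices to consider zero data. Taking $v=\bar u$ and $c=\tau b/2$, we get from Lemma~\ref{lem:cement}
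\[
\frac{2\rho_f}\tau\|\bar u\|^2+a_f(\bar u,\bar u)+\frac\tau2\Lambda(b,b)\le0 .
\]
Thus $u=0$ and $b=0$. Then $\lambda_s=0$ by \eqref{eq:layer} and (H2), and $\lambda_f=0$ by \eqref{eq:cement}. By (H3), $p$ is zero, or constant if $\Gamma_f^N$ is empty. In the latter case we test with the field given by (H2) for $\psi=\n_f$ and find $p=0$.

For general data, \eqref{eq:update} gives $R\delta\xi=Rb$, $\delta\xi-R\delta\xi=y$, and
\[
\bar\xi_{|\Gamma}=\xi^{n-1}_{|\Gamma}+\frac\tau2b,\qquad \bar\eta=\eta^{n-1}+\frac\tau2\xi^{n-1}+\frac{\tau^2}4\delta\xi .
\]
For $z\in X_s$, add \eqref{eq:solid} tested with $z-Rz$ to \eqref{eq:layer} tested with $z_{|\Gamma}$. We find that $\bar u,\bar\xi,\lambda_f,\lambda_s$ are cemented and
\begin{equation}\label{eq:sys}
\begin{aligned}
\rho_f(\delta u,v)+a_f(\bar u,v)-\langle\lambda_f,v\rangle&=\rho_f(g_u,v),&&\forall v\in Z,\\
m(\delta\xi,z)+a_s(\bar\eta,z)-\langle\lambda_s,z\rangle&=\rho_s(g_\xi,z),&&\forall z\in X_s,\\
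\delta\eta-\bar\xi&=g_\eta,
\end{aligned}
\end{equation}
with $g=(g_u,g_\xi,g_\eta)=(\bar f_f/\rho_f,\bar f_s/\rho_s,0)$. For any source $g$, the choice $v=\bar u$, $z=\bar\xi$ and Lemma~\ref{lem:cement} yield
\begin{equation}\label{eq:energyg}
\tfrac12\delta\en U_m^2+a_f(\bar u,\bar u)\le\rho_f(g_u,\bar u)+\rho_s(g_\xi,\bar\xi)+a_s(g_\eta,\bar\eta).
\end{equation}
This contains \eqref{eq:energy}.$\qquad\Box$

The right-hand side of \eqref{eq:energyg} is at most $\sqrt2\,\en g\,\en{\bar U}_m$. Therefore every cemented solution of \eqref{eq:sys} satisfies
\begin{equation}\label{eq:duhamel}
\en{U^n}_m\le\en{U^0}_m+\sqrt2\,\tau\sum_{l=1}^n\en{g^l}.
\end{equation}

\subsection{Choice of the lifting}\label{sec:lifting}
System \eqref{eq:sys} is the monolithic Crank--Nicolson scheme with the solid mass replaced by $m$. We now choose $R$ so that the two masses are close.

Let $G$ be the closure of $\Gamma\cup\Gamma_s^D$ and $d_G(x)=\dist(x,G)$. Elements of $T$ are extended by zero to $G$. Let $Y$ be the space of continuous $\PP_k$ vector fields on $\Omega_s$ without boundary conditions, and $I$ the nodal interpolation onto $Y$. For a scalar function $\omega$ and $y\in Y$, we set $\omega*y=I(\omega y)$. Finally, let $s_\nu=2^\nu h_s$ for $\nu\ge0$, let $L$ be the first index with $s_L\ge\tau$, and put $\ell=s_L$. Thus
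\[
\max(\tau,h_s)\le\ell\le2\max(\tau,h_s).
\]

{\bf Averages.} Let $\chi_{\nu,j}$, $j\in\mathbb Z^d$, be the multilinear hat functions of the grid $s_\nu\mathbb Z^d$. For $b\in T$, let $b_{\nu,j}$ be the mean of $b$ over $G\cap(s_\nu j+[-4s_\nu,4s_\nu)^d)$, and set
\[
P_\nu b(x)=\sum_j\chi_{\nu,j}(x)\,b_{\nu,j}\qquad\text{where }d_G(x)\le2s_\nu .
\]
Every cube used here contains a ball of radius $s_\nu$ centered on $G$. Let $\zeta_\nu$ be the continuous piecewise affine functions on $[0,\infty)$ with breakpoints $s_0,s_1,\dots$, constant on $[0,s_0]$, equal to $1$ at $s_\nu$ and to $0$ at the other breakpoints. We define
\[
S_\kappa b=\sum_{\nu\ge0}\zeta_\nu(d_G)\,P_{\max(\nu,\kappa)}b,\qquad \kappa\in\{0,L\}.
\]
Thus $S_0b$ is a Whitney extension of $b$, and $S_Lb$ is the same extension without the scales below $\ell$. Let $Ab\in X_s$ have the values of $b$ at the nodes on $G$, and those of $S_0b$ at the other nodes.

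{\bf Profiles.} With $e_1,\dots,e_d$ the coordinate vectors, define $\Psi_i\in X^0$ and $\Phi_i\in Y$ by
\begin{equation}\label{eq:profile}
H(\Psi_i,z)=\rho_s(e_i,z)\quad\forall z\in X^0,\qquad \Phi_i=e_i-\Psi_i .
\end{equation}
Since $a_s(e_i,\cdot)=0$, we have $H(\Phi_i,z)=0$ for $z\in X^0$. For a vector function $\omega$ we write $\omega*\Psi=\sum_i\omega_i*\Psi_i$, and likewise $\omega*\Phi$, so that $\omega*\Psi+\omega*\Phi=I\omega$. A first lifting is
\begin{equation}\label{eq:R0}
R_0b=Ab-(S_Lb)*\Psi .
\end{equation}

{\bf Momentum correction.} Write $\chi_j=\chi_{L,j}$, and keep the indices $j$ for which $\chi_j$ does not vanish on $\overline\Omega_s$. As $\Omega_s$ is Lipschitz, there is $\ell_0>0$ such that, for $\ell\le\ell_0$, it contains a ball of radius $2\ell$ within distance $C\ell$ of each such point $\ell j$. Let $\beta_j$ be the $\PP_1$ interpolant of the distance to the complement of this ball, normalized by $\rho_s\int\beta_j=1$. It is nonnegative, it vanishes on $\partial\Omega_s$, and $\beta_j+\ell|\nabla\beta_j|\le C\ell^{-d}$. Our lifting is
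\begin{equation}\label{eq:R}
Rb=R_0b-\sum_j\beta_j\,c_j(b),\qquad c_j(b)=\big(H(\chi_j*\Psi_i,R_0b)\big)_{1\le i\le d}.
\end{equation}
For $\ell>\ell_0$ we take $R=R_0$.

\begin{rem}\label{rem:cost}
The construction needs the $d$ solves \eqref{eq:profile}, done once with the matrix of \eqref{eq:solid}. Afterwards $\Lambda$ is stored and applied at cost $O(N)$, where $N=\dim T$, for any ratio $\tau/h_s$.

Indeed, there are $O(N)$ means $b_{\nu,j}$, all obtained by one summation up the dyadic tree. The $c_j(b)$ with $d_G(\ell j)\le C\ell$ follow from these means and the nodal values in $O(N)$ operations. Each remaining $c_j(b)$ depends on a bounded number of means, and its contribution can be added to the fields multiplying those means. So $Rb$ is a combination of $O(N)$ fixed fields. Each of them overlaps a bounded number of fields of equal or larger scale, so their Gram matrix for $H$ has $O(N)$ entries.
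\end{rem}

\section{Analysis of the splitting error}\label{sec:analysis}
From now on $R$ is given by \eqref{eq:R} and $\ell\le\ell_0$. The effect of the splitting is contained in the form
\[
B(y,z)=m(y,z)-\rho_s(y,z).
\]
Until Section~\ref{sec:err}, constants depend only on the geometry and coefficients of the solid, on $k$, and on the regularity of the solid grid.

\begin{theo}\label{th:mass}
There is a constant $C$, independent of $\tau$ and $h_s$, such that
\[
|B(y,z)|\le C\ell^2\|y\|_1\|z\|_1,\qquad\forall y,z\in X_s.
\]
\end{theo}

The proof compares $R$ with the discrete harmonic lifting $E$, defined by $H(Eb,z)=0$ for all $z\in X^0$. The algorithm never applies $E$. For an element $K$ of the solid grid, let
\[
\|y\|_{\tau,K}^2=\|y\|_{L^2(K)}^2+\tau^2\|\nabla y\|_{L^2(K)}^2,\qquad\|y\|_\tau^2=\sum_K\|y\|_{\tau,K}^2 .
\]
The contribution of $K$ to $H(y,z)$ is bounded by $C\|y\|_{\tau,K}\|z\|_{\tau,K}$, and $H(z,z)\ge c\|z\|_\tau^2$ on $X_s$. We also use
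\[
|b|_{1/2}^2=\int_G\int_G\frac{|b(x)-b(x')|^2}{|x-x'|^d},
\]
for which the trace theorem gives $|z_{|G}|_{1/2}\le C\|z\|_1$.

\begin{lem}\label{lem:Q}
The operator $Q=R-E$ satisfies, for $b\in T$ and $y\in X_s$,
\begin{align}
\|Qb\|_\tau&\le C\ell\,|b|_{1/2},\label{eq:Q1}\\
|(y,Qb)|&\le C\ell^2\|y\|_1|b|_{1/2}.\label{eq:Q2}
\end{align}
\end{lem}

The profiles give \eqref{eq:Q1}, and the momentum correction gives the second power of $\ell$ in \eqref{eq:Q2}. We first bound the profiles locally, and then show that slowly modulated profiles are almost harmonic. No elliptic regularity is used.

\subsection{A first technical result}
Let $\osc_K\omega$ be the largest difference between values of $\omega$ at the nodes of $K$, and let $\omega_K$ be one of these values. Equivalence of norms on the reference element gives $\|(\omega-\omega_K)*y\|_{L^2(K)}\le C\osc_K\omega\,\|y\|_{L^2(K)}$. With the inverse inequality and $1+\tau/h_s\le2\ell/h_s$, we obtain
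\begin{equation}\label{eq:prod}
\|\omega*y-\omega_Ky\|_{\tau,K}\le C\frac\ell{h_s}\osc_K\omega\,\|y\|_{\tau,K}.
\end{equation}
Subtracting $\omega_K$ from $\omega$ on each element, we deduce that for $y,z\in Y$
\begin{equation}\label{eq:comm}
|H(\omega*y,z)-H(y,\omega*z)|\le C\frac\ell{h_s}\sum_K\osc_K\omega\,\|y\|_{\tau,K}\|z\|_{\tau,K}.
\end{equation}

\begin{lem}\label{lem:local}
For all $x_0\in\R^d$ and $1\le i\le d$,
\[
\sum_{\dist(x_0,K)\le\ell}\left(\|\Psi_i\|_{\tau,K}^2+\|\Phi_i\|_{\tau,K}^2\right)\le C\ell^d .
\]
\end{lem}
{\bf Proof}. We use an Agmon weight $\omega(x)=\exp(-\gamma|x-x_0|/\ell)$, with $0<\gamma\le1$. It satisfies $\osc_K\omega\le C\gamma(h_s/\ell)\omega_K$. Put $J^2=\sum_K\omega_K^2\|\Psi_i\|_{\tau,K}^2$. For small $\gamma$, \eqref{eq:prod} shows that $\|\omega*\Psi_i\|_{\tau,K}$ is within a factor $2$ of $\omega_K\|\Psi_i\|_{\tau,K}$. Moreover $\omega*(\omega*\Psi_i)=\omega^2*\Psi_i$ belongs to $X^0$. Coercivity, \eqref{eq:comm} and \eqref{eq:profile} then give
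\begin{align*}
cJ^2\le H(\omega*\Psi_i,\omega*\Psi_i)&\le\rho_s(e_i,\omega^2*\Psi_i)+C\gamma J^2\\
&\le C\Big(\sum_K\omega_K^2|K|\Big)^{1/2}J+C\gamma J^2 .
\end{align*}
Fix $\gamma$ so that the last term is absorbed. As $\sum_K\omega_K^2|K|\le C\ell^d$, we get $J^2\le C\ell^d$. On the elements in the statement, $\omega_K$ is bounded below, which proves the bound for $\Psi_i$. That for $\Phi_i$ follows from $\|e_i\|_{\tau,K}^2=|K|$.$\qquad\Box$

\subsection{Two further technical results}
We say that $D\in L^2(\R^d)$ \emph{controls} a function $\omega$ if
\[
\osc_K\omega\le h_sD(x)\qquad\text{whenever }\dist(x,K)\le\ell .
\]

\begin{lem}\label{lem:harm}
If $w\in Y$ and $D$ controls the vector function $\omega$, then
\[
|H(w-\omega*\Psi,z)|\le C\left(\|w-I\omega\|_\tau+\ell\|D\|\right)\|z\|_\tau,\qquad\forall z\in X^0 .
\]
\end{lem}
{\bf Proof}. We have $w-\omega*\Psi=(w-I\omega)+\omega*\Phi$, and only the second term needs attention. Since $\omega_i*z\in X^0$, we have $H(\Phi_i,\omega_i*z)=0$. Thus \eqref{eq:comm} gives
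\[
|H(\omega_i*\Phi_i,z)|\le C\ell\Big(\sum_Kh_s^{-2}(\osc_K\omega)^2\|\Phi_i\|_{\tau,K}^2\Big)^{1/2}\|z\|_\tau .
\]
By assumption, $h_s^{-2}(\osc_K\omega)^2\le C\ell^{-d}\int_{\dist(x,K)\le\ell}D(x)^2dx$. After exchanging sum and integral, Lemma~\ref{lem:local} bounds the sum by $C\|D\|^2$.$\qquad\Box$

The second result collects the properties of the averages. It is proved in Appendix~\ref{app:A}.

\begin{lem}\label{lem:whitney}
For $b\in T$, there is a function $D$ controlling $S_Lb$ such that
\[
\|Ab-IS_Lb\|_\tau+\ell\|D\|\le C\ell\,|b|_{1/2}.
\]
\end{lem}

\subsection{Proof of Lemma~\ref{lem:Q}}
Let $z_0=R_0b-Eb\in X^0$. Then $H(z_0,z_0)=H(R_0b,z_0)$. By \eqref{eq:R0} and Lemmas~\ref{lem:harm} and~\ref{lem:whitney},
\begin{equation}\label{eq:z0}
\|z_0\|_\tau\le C\ell\,|b|_{1/2}.
\end{equation}
Since $\chi_j*\Psi_i\in X^0$, the components of $c_j=c_j(b)$ are $H(\chi_j*\Psi_i,z_0)$. From \eqref{eq:prod} and Lemma~\ref{lem:local} we have $\|\chi_j*\Psi_i\|_\tau^2\le C\ell^d$. The supports of these fields have bounded overlap, and so do those of the $\beta_j$. Using $\tau\le\ell$, we obtain
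\[
\Big\|\sum_j\beta_jc_j\Big\|_\tau^2\le C\ell^{-d}\sum_j|c_j|^2\le C\|z_0\|_\tau^2 .
\]
As $Qb=z_0-\sum_j\beta_jc_j$, this proves \eqref{eq:Q1}.

Now let $y\in X_s$. Introduce its weighted means $y_j=\rho_s\int\beta_jy$ and the function $\omega=\sum_j\chi_jy_j$. By the choice of $c_j$,
\[
\rho_s\Big(y,\sum_j\beta_jc_j\Big)=\sum_jy_j\cdot c_j=H(\omega*\Psi,z_0),
\]
and therefore
\begin{equation}\label{eq:dual}
\rho_s(y,Qb)=H(y-\omega*\Psi,z_0)-\frac{\tau^2}2a_s(y,z_0).
\end{equation}

Extend $y$ boundedly to $H^1(\R^d)^d$. Let ${\cal B}_j$ be the ball with center $\ell j$ and radius $C_1\ell$, where the fixed constant $C_1$ is so large that it contains the supports of $\chi_j$ and $\beta_j$. Poincar\'e's inequality gives
\[
\|y-y_j\|_{L^2({\cal B}_j)}\le C\ell\|\nabla y\|_{L^2({\cal B}_j)}.
\]
It follows that $\|y-\omega\|\le C\ell\|y\|_1$, and that $|y_j-y_{j'}|\le C\ell^{1-d/2}\|\nabla y\|_{L^2({\cal B}_j\cup{\cal B}_{j'})}$ for neighboring indices. Hence, for suitable constants $C$ and $C_2$, the function
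\[
D(x)=C\Big(\ell^{-d}\int_{|x'-x|\le C_2\ell}|\nabla y(x')|^2dx'\Big)^{1/2}
\]
bounds $\sup_K|\nabla\omega|$ whenever $\dist(x,K)\le\ell$. So $D$ controls $\omega$, and $\|D\|\le C\|y\|_1$ by Fubini's theorem. The same bound gives $\|\omega-I\omega\|+h_s\|\nabla I\omega\|\le Ch_s\|D\|$, whence $\|y-I\omega\|_\tau\le C\ell\|y\|_1$.

By Lemma~\ref{lem:harm}, the first term on the right of \eqref{eq:dual} is at most $C\ell\|y\|_1\|z_0\|_\tau$ in modulus. The second is at most $C\tau\|y\|_1\|z_0\|_\tau$. With \eqref{eq:z0}, this proves \eqref{eq:Q2}.$\qquad\Box$

\subsection{Proof of Theorem~\ref{th:mass}}
Expanding $H(y,z)$ along $y=(y-Ry)+Ry$ and $z=(z-Rz)+Rz$, we get from \eqref{eq:m}
\[
B(y,z)=\frac{\tau^2}4a_s(y,z)-H(y-Ry,Rz)-H(z-Rz,Ry).
\]
Both $y-Ry$ and $Qz$ belong to $X^0$, which is $H$-orthogonal to the range of $E$. Thus
\[
H(y-Ry,Rz)=H(y-Ry,Qz)=\rho_s(y,Qz)+\frac{\tau^2}2a_s(y,Qz)-H(Qy,Qz).
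\]
The first term is bounded by $C\ell^2\|y\|_1\|z\|_1$ thanks to \eqref{eq:Q2}, and the other two thanks to \eqref{eq:Q1} and $\tau\le\ell$. Exchanging $y$ and $z$ treats the remaining cross term.$\qquad\Box$

\subsection{Error estimates}\label{sec:err}
We use linear approximation operators $I_s$ and $I_f$, with values in $X_s$ and $Z$. They act on $H^1$ fields vanishing on $\Gamma_i^D$, divergence free in the case of $I_f$, and satisfy
\begin{equation}\label{eq:fit}
\pi_iI_iv=\pi_iv,\qquad\|v-I_iv\|_1\le Ch_i^j\|v\|_{j+1},\quad j\in\{0,k\}.
\end{equation}
To construct them, take the Scott--Zhang interpolant $v_1$~\cite{SZ}, whose error in $L^2(\Gamma)$ is at most $Ch_i^{j+1/2}\|v\|_{j+1}$. Add the field of least norm given by (H2) for $\psi=\pi_i(v-v_1)$, and call the sum $v_2$. This defines $I_s$. In the fluid, $v_2-v$ has zero net flux through $\Gamma$, because $\n_f\in W_f$. So (H3) provides a further correction, zero on $\Gamma$ and bounded by $C\|v_2-v\|_1$, that brings $v_2$ into $Z$.

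\begin{theo}\label{th:err}
Assume that on $[0,t_*]$ the solution $U$ of \eqref{eq:fsi} satisfies
\begin{gather*}
u\in C^3(H^1)\cap C^1(H^{k+1}),\qquad p\in C^0(H^k),\\
\eta\in C^4(H^1)\cap C^2(H^{k+1}),\qquad\lambda_s\in C^1(H^k(\Gamma)),
\end{gather*}
and let $U_h^0=(I_fu(0),I_s\xi(0),I_s\eta(0))$. Then
\[
\max_{t_n\le t_*}\en{U(t_n)-U_h^n}+\Big(\tau\sum_{0<t_n\le t_*}\|\bar u^n-\bar u_h^n\|_1^2\Big)^{1/2}\le C(1+t_*)\left(\tau^2+h_s^2+h^k\right).
\]
The constant depends on these norms, on $\alpha$ and on the physical parameters, but not on $\tau$, $h_f$, $h_s$ or their ratios.
\end{theo}
{\bf Proof}. Let $\varrho=\tau^2+h_s^2+h^k$. For each $t$, define $\theta(t)\in X_s$ by
\[
a_s(\theta,z)=a_s(I_s\eta-\eta,z)+B(I_s\partial_t\xi,z)+\langle\lambda_s-\pi_s\lambda_s,z\rangle,\qquad\forall z\in X_s.
\]
By \eqref{eq:fit}, Theorem~\ref{th:mass} and (H1), $\|\theta\|_1+\|\partial_t\theta\|_1\le C\varrho$. We compare $U_h$ with
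\[
U_I=(u_I,\xi_I,\eta_I)=(I_fu,\ I_s\xi,\ I_s\eta-\theta),
\]
with tractions $\pi_i\bar\lambda_i$. Average \eqref{eq:weak} over $t_{n-1}$ and $t_n$. Then $U_I$ satisfies the three equations \eqref{eq:sys}, with the following terms added to their right-hand sides:
\begin{align*}
r_f(v)&=\rho_f(\delta u_I-\overline{\partial_tu},v)+a_f(\bar u_I-\bar u,v)+(\bar p-q,\dv v)+\langle\bar\lambda_f-\pi_f\bar\lambda_f,v\rangle,\\
r_s(z)&=m(\delta\xi_I-\overline{\partial_t\xi_I},z)+\rho_s(\overline{\partial_t\xi_I}-\overline{\partial_t\xi},z),\\
r_\eta&=I_s(\delta\eta-\bar\xi)-\delta\theta .
\end{align*}
Here $q\in M_f$ is arbitrary, since $v\in Z$. Theorem~\ref{th:mass} implies $m(z,z)\le C\|z\|_1^2$. Together with Taylor's formula, \eqref{eq:fit}, (H1), (H3) and \eqref{eq:mpos}, this gives
\[
|r_f(v)|\le C\varrho\|v\|_1,\qquad|r_s(z)|\le C\varrho\,m(z,z)^{1/2},\qquad\|r_\eta\|_1\le C\varrho .
\]

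On $\Gamma$, let $w_f=\bar\lambda_f+\alpha\bar u=-\bar\lambda_s+\alpha\bar\xi$. The first property in \eqref{eq:fit} shows that
\[
\pi_f\bar\lambda_f+\alpha\pi_f\bar u_I=\pi_fw_f,\qquad-\pi_s\bar\lambda_s+\alpha\pi_s\bar\xi_I=\pi_sw_f .
\]
So $U_I$ satisfies the first line of \eqref{eq:cement} with $\epsilon_f=w_f-\pi_sw_f$, which is orthogonal to $W_s$ and of size $O(h^k)$. The second line is symmetric.

The error $V=U_I-U_h$ satisfies \eqref{eq:cement} with the same $\epsilon_f,\epsilon_s$. Let $v$ be its fluid component. Testing as for \eqref{eq:energyg} and using Lemma~\ref{lem:cement}, we obtain
\[
\tfrac12\delta\en V_m^2+a_f(\bar v,\bar v)\le C\varrho^2+C\varrho\|\bar v\|_1+C\varrho\en{\bar V}_m .
\]
We absorb $\|\bar v\|_1$ by Korn's inequality and sum in time. Since $V^0=(0,0,-\theta(0))$,
\[
\max_n\en{V^n}_m^2+\tau\sum_n\|\bar v^n\|_1^2\le C(1+t_*)\varrho^2+Ct_*\varrho\max_n\en{V^n}_m .
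\]
Young's inequality and the bounds on $U-U_I$ finish the proof.$\qquad\Box$

The error due to time stepping can be bounded without spatial regularity and uniformly in the fluid parameters, and its order can be raised. Let the loads be smooth in time with values in $L^2$, and zero for $t\le0$. Let $U_*$ be the monolithic semidiscrete solution starting from rest. It satisfies \eqref{eq:weak} in $Z\times X_s$, with $\partial_t\eta=\xi$ and with cemented interface values.

Fix $r\ge1$ and define the backward difference operator
\[
{\cal K}=\sum_{i=3}^{2r}\frac{i-2}{2i(i-1)}\,\tau^{i-1}\delta^i .
\]
Set $U_{(0)}=0$. For $0\le j<r$, let $U_{(j+1)}$ be the cemented solution of \eqref{eq:sys}, zero for $n\le0$, with
\begin{equation}\label{eq:sweep}
g=(\bar f_f/\rho_f,\bar f_s/\rho_s,0)-{\cal K}U_{(j)}
\end{equation}
and with $B(\delta\xi_{(j)},z)$ added to the right-hand side of the solid equation. Thus $U_{(1)}=U_h$. Each $U_{(j+1)}$ is computed by \eqref{eq:solid}--\eqref{eq:update} with modified loads, where $g_\eta$ adds $-\frac\tau2a_s(g_\eta,z)$ to $F^n(z)$ and $\tau g_\eta$ to $\eta^n$. The $r$ levels advance together, at the cost of $r$ fluid and $r$ solid solves per step.

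\begin{theo}\label{th:high}
Under these assumptions,
\[
\max_{t_n\le t_*}\en{U_*(t_n)-U_{(r)}^n}\le C(\tau+h_s)^{2r}.
\]
The constant depends only on $r$, $t_*$, the quantities entering Theorem~\ref{th:mass}, and finitely many time derivatives of $\rho_f^{-1/2}f_f$ and $f_s$ in $L^2$. It does not otherwise depend on $\rho_f$, and it is independent of $\mu$, $\alpha$, $\Omega_f$ and the fluid grid.
\end{theo}

The proof is in Appendix~\ref{app:B}.

\begin{rem}
For smooth solutions, the proof of Theorem~\ref{th:err}, with $B=0$ and derivatives in place of differences, gives $\en{U-U_*}\le Ch^k$. The total error is then $O(\tau^{2r}+h^k)$ if $k\le2r$. For $r\ge2$, each level obeys \eqref{eq:energyg} with its own sources, but the bound on the whole cascade involves time derivatives of the loads. We claim \eqref{eq:energy} only for $r=1$.
\end{rem}

\section{Conclusions}
For the linear interaction of an incompressible fluid with a thick solid, one fluid solve and one solid solve per step suffice for unconditional energy stability and second order accuracy. The grids need not match, and the interface may have corners and meet the outer boundary.

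The scheme has two costs compared with first order Robin--Robin coupling. The Robin coefficient becomes a multilevel interface operator of linear complexity, and the solid code must apply the lifting and its transpose. Moving domains and nonlinear materials are not covered, and we report no computations.

\appendix
\section{Proof of Lemma~\ref{lem:whitney}}\label{app:A}
Fix a large constant $C_0$ depending on $d$. Let $G_\nu(x)$ be the part of $G$ within distance $C_0s_\nu$ of $x$, and set
\[
D_\nu(x)^2=s_\nu^{-2(d-1)}\int_{G_\nu(x)}\int_{G_\nu(x)}|b(y)-b(y')|^2,\qquad D_*^2=\sum_{\nu\ge0}s_\nu^{-2}D_\nu^2 .
\]
Integrating first in $x$, we find
\begin{equation}\label{eq:D}
\|D_*\|^2\le C\int_G\int_G|b(y)-b(y')|^2\sum_{2C_0s_\nu\ge|y-y'|}s_\nu^{-d}\le C|b|_{1/2}^2 .
\end{equation}
By the Cauchy--Schwarz inequality, the means of $b$ over two subsets of $G_\nu(x)$ of measure at least $cs_\nu^{d-1}$ differ by at most $CD_\nu(x)$. As $G$ is a finite union of faces, every mean $b_{\nu,j}$ in use is taken over a set of such measure.

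Let $K$ be an element and $\kappa\in\{0,L\}$. Let $\nu\ge\kappa$ be the first index with $d_G\le s_\nu$ on $K$. If $\nu\ge\kappa+3$, then $d_G>s_{\nu-1}-h_s\ge s_{\nu-2}$ on $K$. In all cases, therefore, only the levels $\nu-2$, $\nu-1$ and $\nu$ can occur in $S_\kappa b$ on $K$. After grouping the terms containing $P_\kappa$, this function is a convex combination of a bounded number of means, with weights of Lipschitz constant $C/s_\nu$. Hence
\begin{equation}\label{eq:osc}
\osc_KS_\kappa b\le C\frac{h_s}{s_\nu}D_\nu(x)\le Ch_sD_*(x)\qquad\text{if }\dist(x,K)\le s_\kappa .
\end{equation}
For $\kappa=L$, this says that a multiple $D$ of $D_*$ controls $S_Lb$.

Let $w=Ab-IS_Lb$, let $a$ be a node of $K$, and let $x\in K$. Then $w(a)$ equals $(S_0b-S_Lb)(a)$, plus $(b-S_0b)(a)$ if $a\in G$. The inverse inequality on a mesh face of $G$ containing $a$ bounds the latter term by $CD_0(x)\le Ch_sD_*(x)$. For the former, we write
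\[
S_0b-S_Lb=\sum_{\nu<L}\zeta_\nu(d_G)\sum_{\nu'=\nu}^{L-1}(P_{\nu'}b-P_{\nu'+1}b).
\]
Its value at $a$ is bounded by $C\sum_{\nu=1}^LD_\nu(x)\le C\ell D_*(x)$. Thus $|w|\le C\ell D_*$ on $K$.

By \eqref{eq:osc} for $\kappa=0$ and $\kappa=L$, and the bound at the nodes on $G$, we also have $\osc_Kw\le Ch_sD_*(x)$. So $|\nabla w|\le CD_*$ on $K$. Integration, $\tau\le\ell$ and \eqref{eq:D} give the lemma.$\qquad\Box$

\section{Proof of Theorem~\ref{th:high}}\label{app:B}
{\bf The semidiscrete solution.} On $W_f\times W_s$, the map $(\lambda_f,\lambda_s)\mapsto(\lambda_f+\pi_f\lambda_s,\lambda_s+\pi_s\lambda_f)$ is symmetric, with quadratic form $\|\lambda_f+\lambda_s\|^2$. Its kernel consists of the pairs $(\psi,-\psi)$ with $\psi\in W_f\cap W_s$. Consequently two velocities admit cemented tractions exactly when $u-\xi\perp W_f\cap W_s$, and the tractions are determined up to this kernel.

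Restricted to trial and test pairs satisfying this constraint, the semidiscrete problem is a linear ordinary differential equation. The kernel supplies the multiplier of the constraint. So $U_*$ exists and is smooth in time. By Lemma~\ref{lem:cement}, applied to the differentiated equations,
\begin{equation}\label{eq:semi}
\en{\partial_t^iU_*(t)}\le\int_0^t\left(\rho_f^{-1/2}\|\partial_t^if_f\|+\rho_s^{-1/2}\|\partial_t^if_s\|\right),\qquad i\ge0 .
\end{equation}

{\bf Notation.} All sequences below vanish for $n\le0$. For $V=(u,\xi,\eta)$ we write $V={\cal O}(\varrho)$ if, for every $i\ge0$,
\[
\max_{t_n\le t_*}\left(\en{\delta^iV^n}+\|\delta^i\xi^n\|_1\right)\le C_i\varrho ,
\]
with $C_i$ depending only on $i$ and on the quantities allowed in the theorem. By \eqref{eq:semi} and $\xi_*=\partial_t\eta_*$, we have $U_*={\cal O}(1)$. Since $v^n-v^{n-2}=2\tau\delta\bar v^n$, every such sequence satisfies, in any norm,
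\begin{equation}\label{eq:unbar}
\max_{t_n\le t_*}\|v^n\|\le2t_*\max_{t_n\le t_*}\|\delta\bar v^n\| .
\end{equation}

{\bf Truncation error.} On polynomials in time, $\tau\overline{\partial_tv}=\varphi(\tau\delta)v$, where
\[
\varphi(x)=-\Big(1-\frac x2\Big)\log(1-x)=x+\sum_{i\ge3}\frac{i-2}{2i(i-1)}x^i .
\]
Thus $\delta v+{\cal K}v=\overline{\partial_tv}$ for polynomials of degree at most $2r$. Taylor's formula and \eqref{eq:semi} give
\[
\Theta:=\delta U_*+{\cal K}U_*-\overline{\partial_tU_*}={\cal O}(\tau^{2r}).
\]

{\bf Induction.} Let $V_j=U_*-U_{(j)}=(u_j,\xi_j,\eta_j)$. We show that $V_j={\cal O}(\ell^{2j})$ for $0\le j\le r$. This holds for $j=0$. Assume it for some $j<r$. Averaging the semidiscrete equations and using \eqref{eq:sweep}, we see that $V_{j+1}$ is a cemented solution of \eqref{eq:sys} with
\[
g=\Theta-{\cal K}V_j={\cal O}(\ell^{2j+2})
\]
and with the additional term $B(\delta\xi_j,z)$ in the solid equation.

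Define a sequence $\theta$ in $X_s$ by $a_s(\bar\theta,z)=B(\delta\xi_j,z)$ for all $z\in X_s$. By Theorem~\ref{th:mass} and \eqref{eq:unbar}, $\|\delta^i\theta\|_1\le C_i\ell^{2j+2}$ for all $i$. Replacing $\eta_{j+1}$ by $\eta_{j+1}-\theta$ removes the additional term and changes $g_\eta$ into $g_\eta-\delta\theta$.

The equations are linear and invariant under time shifts, so \eqref{eq:duhamel} applies to all difference quotients. It yields $\en{\delta^iV_{j+1}}\le C_i\ell^{2j+2}$. Finally, $\bar\xi_{j+1}=\delta\eta_{j+1}-g_\eta$ and \eqref{eq:unbar} give the same bound for $\|\delta^i\xi_{j+1}\|_1$. Hence $V_{j+1}={\cal O}(\ell^{2j+2})$.

Each step of the induction uses a bounded number of additional differences. The estimate for $\en{V_r}$ therefore involves only finitely many derivatives of the loads.$\qquad\Box$

\begin{thebibliography}{99}
\bibitem{BNV} S.~Badia, F.~Nobile and C.~Vergara, {\em Fluid--structure partitioned procedures based on Robin transmission conditions}, J. Comput. Phys., 227 (2008).

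\bibitem{BHS} J.~W. Banks, W.~D. Henshaw and D.~W. Schwendeman, {\em An analysis of a new stable partitioned algorithm for FSI problems. Part I: Incompressible flow and elastic solids}, J. Comput. Phys., 269 (2014).

\bibitem{BMP} C.~Bernardi, Y.~Maday and A.~T. Patera, {\em A new nonconforming approach to domain decomposition: the mortar element method}, in Coll\`ege de France Seminar XI, Pitman, 1994.

\bibitem{BD} D.~Braess and W.~Dahmen, {\em Stability estimates of the mortar finite element method for 3-dimensional problems}, East-West J. Numer. Math., 6 (1998).

\bibitem{BST} M.~Buka\v c, A.~Seboldt and C.~Trenchea, {\em Refactorization of Cauchy's method: a second-order partitioned method for fluid--thick structure interaction problems}, J. Math. Fluid Mech., 23 (2021).

\bibitem{BDFG} E.~Burman, R.~Durst, M.~A. Fern\'andez and J.~Guzm\'an, {\em Fully discrete loosely coupled Robin-Robin scheme for incompressible fluid--structure interaction: stability and error analysis}, Numer. Math., 151 (2022).

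\bibitem{BDFGL} E.~Burman, R.~Durst, M.~A. Fern\'andez, J.~Guzm\'an and S.~Liu, {\em A second-order correction method for loosely coupled discretizations applied to parabolic--parabolic interface problems}, preprint, 2024.

\bibitem{BDFGR} E.~Burman, R.~Durst, M.~A. Fern\'andez, J.~Guzm\'an and O.~Ruz, {\em Robin-Robin loose coupling for incompressible fluid-structure interaction: non-linear setting and nearly-optimal error analysis}, preprint, 2023.

\bibitem{CGN} P.~Causin, J.-F. Gerbeau and F.~Nobile, {\em Added-mass effect in the design of partitioned algorithms for fluid--structure problems}, Comput. Methods Appl. Mech. Engrg., 194 (2005).

\bibitem{DD} J.~Douglas, Jr. and T.~Dupont, {\em Alternating-direction Galerkin methods on rectangles}, in Numerical Solution of Partial Differential Equations II, Academic Press, 1971.

\bibitem{FM} M.~A. Fern\'andez and J.~Mullaert, {\em Convergence and error analysis for a class of splitting schemes in incompressible fluid--structure interaction}, IMA J. Numer. Anal., 36 (2016).

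\bibitem{FMV} M.~A. Fern\'andez, J.~Mullaert and M.~Vidrascu, {\em Generalized Robin--Neumann explicit coupling schemes for incompressible fluid-structure interaction: stability analysis and numerics}, Internat. J. Numer. Methods Engrg., 101 (2015).

\bibitem{GJMN} M.~J. Gander, C.~Japhet, Y.~Maday and F.~Nataf, {\em A new cement to glue nonconforming grids with Robin interface conditions: the finite element case}, in Lect. Notes Comput. Sci. Eng. 40, Springer, 2005.

\bibitem{HLM} G.~Haase, U.~Langer and A.~Meyer, {\em The approximate Dirichlet domain decomposition method. Part I: An algebraic approach}, Computing, 47 (1991).

\bibitem{JMN} C.~Japhet, Y.~Maday and F.~Nataf, {\em Robin Schwarz algorithm for the NICEM method: the $\PP_q$ finite element case}, arXiv:1401.7943, 2014.

\bibitem{JW} A.~Jonsson and H.~Wallin, {\em Function Spaces on Subsets of $\R^n$}, Harwood, 1984.

\bibitem{Lions} P.-L. Lions, {\em On the Schwarz alternating method III: a variant for nonoverlapping subdomains}, in Third International Symposium on Domain Decomposition Methods for Partial Differential Equations, SIAM, 1990.

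\bibitem{MB} J.~M. Melenk and I.~Babu\v ska, {\em The partition of unity finite element method: basic theory and applications}, Comput. Methods Appl. Mech. Engrg., 139 (1996).

\bibitem{OTB} O.~Oyekole, C.~Trenchea and M.~Buka\v c, {\em A second-order in time approximation of fluid-structure interaction problem}, SIAM J. Numer. Anal., 56 (2018).

\bibitem{Sam} A.~A. Samarskii, {\em The Theory of Difference Schemes}, Marcel Dekker, 2001.

\bibitem{SZ} L.~R. Scott and S.~Zhang, {\em Finite element interpolation of nonsmooth functions satisfying boundary conditions}, Math. Comp., 54 (1990).

\bibitem{SB} A.~Seboldt and M.~Buka\v c, {\em A non-iterative domain decomposition method for the interaction between a fluid and a thick structure}, Numer. Methods Partial Differential Equations, 37 (2021).

\bibitem{Ste} H.~J. Stetter, {\em The defect correction principle and discretization methods}, Numer. Math., 29 (1978).

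\bibitem{Aux} {\em Optimal error estimates for a Robin--Robin partitioned method with an auxiliary interface variable in fluid--structure interaction}, arXiv:2612.16745, 2026.
\end{thebibliography}

\end{document}
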